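\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}

\begin{document}
\title{Sharp bounds for rainbow matchings with slack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many matchings of size $s$ in an $r$-uniform hypergraph force a rainbow matching of size $t\le s$? For $s=t$, Pohoata, Sauermann and Zakharov found the order of magnitude for fixed $r$ and the exponential growth rate for fixed $t$. We show that both answers persist when the given matchings are considerably larger than the matching we are looking for.

For fixed $r\ge 3$ and all $t\le s\le t+t^{1-\eps}$, the answer lies between $(c_r-o(1))\binom{tr}{r}$ and $\binom{tr}{r}+1$, where $c_r\ge 8/27$ and $c_r\to 1$ as $r\to\infty$. This range of $s$ is nearly optimal, since for $s=(1+\eps)t$ the answer is $o(t^r)$. For small $\eps$ it is nevertheless superlinear, which disproves a conjecture of Bowtell, Freschi, Kronenberg and Yan. For fixed $s\ge t$ and large $r$, we determine the exponential growth rate and show that it does not depend on $s$. This is a common generalization of the case $s=t$ and of the Gargano--K\"orner--Vaccaro theorem on qualitatively independent partitions. All our results have $r$-partite versions.
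\end{abstract}

\section{Introduction}

The Ryser--Brualdi--Stein conjecture on Latin squares has inspired many problems in which one is given several matchings and looks for a matching that uses each of them at most once. For graphs, a little slack makes a substantial difference in these problems. To force such a matching of size $t$, one needs at least $2t-1$ matchings of size $t$ \cite{drisko}, but only $t$ matchings of size $t+o(t)$ \cite{pokrovskiy,cps}. In this paper we study how much slack helps in hypergraphs.

Let $M_1,\dots,M_N$ be matchings in an $r$-uniform hypergraph, with repetitions allowed. We refer to the indices $1,\dots,N$ as colors. A \emph{rainbow matching} of size $t$ consists of pairwise disjoint edges $e_1\in M_{i_1},\dots,e_t\in M_{i_t}$ with distinct colors $i_1,\dots,i_t$.

\begin{problem}\label{problem}
Given $r\ge 2$ and $s\ge t\ge 2$, how many matchings of size $s$ in an $r$-uniform hypergraph are needed to guarantee a rainbow matching of size $t$?
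\end{problem}

Let $F(r,t,s)$ be the largest number of matchings of size $s$ in an $r$-uniform hypergraph that have no rainbow matching of size $t$. Define $f(r,t,s)$ in the same way for $r$-partite hypergraphs. Then $f(r,t,s)\le F(r,t,s)$, and both functions are non-increasing in $s$. We call $s-t$ the \emph{slack}.

The case $s=t$ was introduced by Aharoni and Berger \cite{ab}. Glebov, Sudakov and Szab\'o \cite{gss} conjectured that $f(r,t,t)$ is linear in $t$ for fixed $r$, and Munh\'a Correia, Sudakov and Tomon \cite{cst} proved that $F(r,t,t)\le (t-1)\binom{tr}{r}$. Pohoata, Sauermann and Zakharov \cite{psz} disproved the conjecture by showing that, for $r\ge 3$,
\[(3r)^{-r}t^r\le f(r,t,t)\le F(r,t,t)\le (r+1)^rt^r.\]

Their construction depends on the fact that a rainbow matching would have to cover every single vertex. Bowtell, Freschi, Kronenberg and Yan \cite{bfky} obtained examples with positive slack by taking disjoint copies of it. Their argument gives $f(r,t,t+d)=\Omega_r((t/(d+1))^r)$. This bound has order $t^r$ only for bounded $d$, and it is merely linear once $d$ reaches $t^{1-1/r}$. They conjectured that, as for graphs, $t$ matchings of size $t+o(t)$ always suffice.

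One might therefore suspect that the growth rate $t^r$ disappears as soon as there is some room to spare. Our first theorem shows that even almost linear slack changes the answer by at most a small constant factor.

\begin{theorem}\label{thm-fixed-r}
There are constants $c_r\ge(1-1/r)^r$, with $c_r=1-O(\log r/r)$, such that the following holds. Fix $r\ge 3$ and $\eps>0$, and let $t\to\infty$. Then for all $s$ with $t\le s\le t+t^{1-\eps}$ we have
\[(c_r-o(1))\binom{tr}{r}\le F(r,t,s)\le\binom{tr}{r}\qquad\text{and}\qquad (c_r-o(1))\,t^r\le f(r,t,s)\le t^r.\]
\end{theorem}

The ratio between the upper and lower bounds is at most $27/8+o(1)$ for every $r\ge 3$, and it approaches $1$ for large $r$. In particular, $F(r,t,s)=(1-o(1))\binom{tr}{r}$ if $r$ tends to infinity slowly enough. Even for $s=t$, the corresponding ratio in \cite{psz} is superexponential in $r$.

Our second theorem shows that the range of $s$ in Theorem \ref{thm-fixed-r} cannot be extended to linear slack. However, a small linear slack still does not bring the answer down to $O(t)$.

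\begin{theorem}\label{thm-linear}
Fix $r\ge 3$ and let $t\to\infty$.
\begin{itemize}
\item[(i)] For every fixed $\eps>0$, we have $F(r,t,\lceil(1+\eps)t\rceil)=o(t^r)$.
\item[(ii)] There is $\eps>0$, depending only on $r$, such that $f(r,t,\lceil(1+\eps)t\rceil)=\Omega(t\log t)$.
\end{itemize}
\end{theorem}

Part (ii) disproves the conjecture from \cite{bfky} for every $r\ge 3$. It also shows that the linear bound conjectured in \cite{gss} fails even for rainbow matchings that may miss a constant fraction of the edges.

We now turn to the regime where $s$ and $t$ are fixed and $r$ is large. Two cases were previously understood. For $s=t$, it was shown in \cite{psz} that $F(r,t,t)$ grows exponentially with base $t^t/(t-1)^{t-1}$, and $f(r,t,t)$ with base $t$. The case $t=2$ is essentially a classical problem of R\'enyi. Two partitions of a set are \emph{qualitatively independent} if every class of one meets every class of the other, and perfect matchings have no rainbow matching of size $2$ exactly when they are pairwise qualitatively independent. Gargano, K\"orner and Vaccaro \cite{gkv} proved that the largest family of pairwise qualitatively independent partitions of $rs$ points into $s$ classes has size $4^{r+o(r)}$. We determine the growth rate for all $s$ and $t$.

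\begin{theorem}\label{thm-fixed-t}
For any fixed $s\ge t\ge 2$ and large $r$, we have
\[\left(\frac{t^t}{(t-1)^{t-1}}\right)^{r-O(r^{3/4})}\le F(r,t,s)\le\left(\frac{t^t}{(t-1)^{t-1}}\right)^{r}\qquad\text{and}\qquad t^{r-O(r^{3/4})}\le f(r,t,s)\le t^r.\]
\end{theorem}

Here the implicit constants depend on $s$ and $t$. Thus in this regime no fixed amount of slack changes the exponential rate.

For the lower bound in Theorem \ref{thm-fixed-r}, we split a dense hypergraph into large induced matchings, adapting a construction of Alon, Moitra and Sudakov \cite{ams}. We then add a gadget on $o(t)$ vertices that selects one of these matchings and forces it to be used. The gadget is fault-tolerant, in the sense that each uncovered vertex disturbs only a small part of the hypergraph. Selector gadgets were combined with Behrend-type packings by Dell and Marx \cite{dm} in their work on kernelization. The idea of forcing an induced matching by occupying all other vertices appears in work of Goel, Kapralov and Khanna \cite{gkk}.

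Theorem \ref{thm-fixed-t} uses the case $s=t$ from \cite{psz} as a building block. As in \cite{gkv}, we concatenate many blocks so that earlier blocks carry information about later ones. We do this by means of parity checks on a planar grid, which handle all $t$-subsets of a matching at once.

\textit{Organization.} The upper bounds are proved in Section \ref{sect-upper}. Section \ref{sect-fixed-r} contains the lower bounds for fixed uniformity, and Section \ref{sect-fixed-t} those for fixed matching sizes. We write $[n]=\{1,\dots,n\}$.

\section{Upper bounds}\label{sect-upper}

\subsection{The upper bounds in Theorems \ref{thm-fixed-r} and \ref{thm-fixed-t}}

Since $\binom{tr}{r}\le (t^t/(t-1)^{t-1})^r$, these bounds all follow from the next statement. We use the exterior algebra setup of \cite{cst} (see also \cite[Section 4.3]{psz}) together with Rado's theorem \cite{rado}. The latter says that finite sets of vectors have a linearly independent system of representatives, provided that any $j$ of the sets together span a space of dimension at least $j$.

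\begin{theorem}
For all $r,t\ge 2$, we have $F(r,t,t)\le\binom{tr}{r}$ and $f(r,t,t)\le t^r$.
\end{theorem}

\begin{proof}
Assign to the vertices vectors in general position in $\mathbb{R}^{tr}$. In the $r$-partite case, instead give the vertices of the $i$-th part vectors in general position in the $i$-th summand of $\mathbb{R}^t\oplus\dots\oplus\mathbb{R}^t$. For an edge $e$, let $x(e)$ be the wedge product of the vectors of its vertices, in some order. The vectors $x(e)$ lie in a space of dimension $D=\binom{tr}{r}$, respectively $D=t^r$. Moreover, $x(e_1)\wedge\dots\wedge x(e_t)\ne 0$ if and only if $e_1,\dots,e_t$ are pairwise disjoint.

Suppose that we have $N>D$ matchings of size $t$. For $I\su[N]$, let $W_I$ be the span of all $x(e)$ with $e\in\bigcup_{i\in I}M_i$. Choose a minimal set $I$ with $\dim W_I<|I|$, and apply Rado's theorem to all but one of the colors in $I$. We obtain $|I|-1$ edges of distinct colors whose vectors are linearly independent, and hence form a basis of $W_I$.

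The $t$-fold wedge product does not vanish identically on $W_I$, because $W_I$ contains the vectors of a matching of size $t$. By multilinearity, it is non-zero on some $t$-tuple of basis vectors. The corresponding edges are pairwise disjoint. In particular they are distinct, so they have distinct colors.
\end{proof}

\subsection{Proof of Theorem \ref{thm-linear}(i)}

We use the weak hypergraph regularity lemma \cite{chung}. For every $r$ and $\gamma>0$ there is $L$ such that every $r$-uniform hypergraph on at least $L$ vertices has a vertex partition $V_1\cup\dots\cup V_\ell$ with the following properties. We have $1/\gamma\le\ell\le L$, the sizes of the parts differ by at most one, and all but at most $\gamma\ell^r$ sets of $r$ parts are \emph{regular}. Here, regular means that the edge density changes by at most $\gamma$ when each part $V_a$ is replaced by a subset of size at least $\gamma|V_a|$. Our use of this lemma is similar to that in \cite{abkl}, and the idea of first identifying vertices appears in \cite{gss}.

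\begin{proof}[Proof of Theorem \ref{thm-linear}(i)]
Fix $0<\eps\le 1$ and $\delta>0$, and let $t$ be large. Consider $N\ge\delta t^r$ matchings of size $s=\lceil(1+\eps)t\rceil\le 2t$. We show that they have a rainbow matching of size $t$.

Let $K=\lceil 16r^2/\eps\rceil$ and $n=Kt$, and map the vertices independently and uniformly to $[n]$. Delete an edge from $M_i$ if one of its vertices has the same image as another vertex covered by $M_i$. This happens with probability at most $r^2s/n\le\eps/8$. So we can fix the map such that on average at most $\eps t/4$ edges per color are deleted. Let $M_i'$ consist of the images of the remaining edges of $M_i$. These are matchings on $[n]$, and any rainbow matching for them lifts to one for $M_1,\dots,M_N$.

Apply the regularity lemma to $\bigcup_i M_i'$, with $\gamma$ small in terms of $r$, $\eps$ and $\delta$. Call an edge \emph{heavy} if it has at least $t$ colors. Call it \emph{typical} if its vertices lie in $r$ distinct parts that are regular and have density at least $2\gamma$. Only $O_r(\gamma n^r)$ edges are not typical. Hence the number of pairs $(e,i)$ such that $e\in M_i'$ is neither heavy nor typical is $O_r(\gamma n^rt)$, which is at most $\eps Nt/4$. It follows that some $M_i'$ contains at least $t+\eps t/2$ edges that are heavy or typical.

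Let $U$ be the union of the typical non-heavy edges of this matching, and let $U_a=U\cap V_a$. We process these edges one at a time. When processing an edge, consider the $r$ sets $U_a$ belonging to the parts that it meets.
\begin{itemize}
\item If all of them currently satisfy $|U_a|\ge\gamma|V_a|$, they span at least $\gamma(\gamma\lfloor n/L\rfloor)^r>s^2$ edges, as $r\ge 3$. One of these edges has a color that we have not used yet. We select it with this color and remove its vertices from the sets $U_a$.
\item Otherwise, we remove an arbitrary vertex from each of the $r$ sets and record a failure.
\end{itemize}
Each failure removes a vertex from some set $U_a$ of size less than $\gamma|V_a|$. So there are at most $\gamma n\le\eps t/2$ failures. The selected edges and the heavy edges of $M_i'$ therefore form a matching of size at least $t$. Keep $t$ of its edges, and color the heavy ones among them greedily.
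\end{proof}

\section{Lower bounds for fixed uniformity}\label{sect-fixed-r}

Throughout this section, $r\ge 3$ is fixed and implicit constants may depend on it. After developing the necessary tools, we prove the lower bounds in Theorems \ref{thm-fixed-r} and \ref{thm-linear}.

\subsection{Induced matchings of cliques}

The following lemma is a version for cliques of the geometric construction in \cite{ams}.

\begin{lemma}\label{lemma-rs}
For every $\delta>0$ there is an integer $q$ such that the following holds as $m\to\infty$. There are a graph on a set $Y$ of size $n=q^m$ and a family $\Sigma$ of pairwise disjoint subsets of $Y^r$, called \emph{classes}, with these properties.
\begin{itemize}
\item[(a)] The entries of any tuple in a class are distinct and pairwise adjacent.
\item[(b)] If two different tuples lie in the same class, then no entry of one is equal or adjacent to an entry of the other.
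\item[(c)] Every class has at least $n^{1-\delta}$ elements, and the classes together have $(1-o(1))n^r$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be a large integer, $q=2C+1$ and $Y=\{-C,\dots,C\}^m$. Let $\rho=C(C+1)/3$ be the mean square of a coordinate. Join $x$ and $y$ if
\[\big|\|x\|^2-\rho m\big|\le m,\qquad \big|\|y\|^2-\rho m\big|\le m,\qquad |\langle x,y\rangle|\le m.\]
There are no loops, since $\rho>2$. By the law of large numbers, $(1-o(1))n^r$ tuples in $Y^r$ are cliques.

Let $B=\{w\in\mathbb{Z}^m:\|w\|^2\le 6m\}$. Every $w\in B$ has $\ell_1$-norm at most $3m$, so $|B|\le 2^m\binom{4m}{m}\le 2^{5m}$. Greedily assign at most $2^{5m}$ labels to the points of $Y$, such that distinct points with difference in $B$ have distinct labels. Put two cliques $(x_1,\dots,x_r)$ and $(x_1',\dots,x_r')$ into the same class if $x_1$ and $x_1'$ have the same label and $x_i-x_1=x_i'-x_1'$ for all $i$.

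There are at most $(2q)^{(r-1)m}2^{5m}=n^{r-1}2^{(r+4)m}$ classes. Discard those with fewer than $n^{1-\delta}$ elements. If $q^\delta>2^{r+4}$, this removes only $o(n^r)$ tuples. So (a) and (c) hold.

To check (b), note that two different tuples in one class have the form $(x_i)_i$ and $(x_i+w)_i$ with $w\notin B$. Comparing the norms of $x_i$ and $x_i+w$ gives
\begin{equation}\label{eq-norm}
\big|2\langle x_i,w\rangle+\|w\|^2\big|\le 2m\qquad\text{for all }i.
\end{equation}
Suppose that $x_i$ is adjacent to $x_j+w$ for some $j\ne i$. As $x_i$ is also adjacent to $x_j$, we get $|\langle x_i,w\rangle|\le 2m$. Then (\ref{eq-norm}) gives $w\in B$, a contradiction.

Suppose next that $x_i$ is adjacent to $x_i+w$. Then $\|w\|^2\ge(2\rho-4)m$. On the other hand, $\|x_1+x_2+x_3\|^2\le(3\rho+9)m$. Summing (\ref{eq-norm}) over the indices $1,2,3$ and applying Cauchy--Schwarz, we obtain
\[\tfrac32\|w\|^2-3m\le\sqrt{(3\rho+9)m}\;\|w\|.\]
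For large $\rho$ these two bounds on $\|w\|$ are incompatible, because $\frac32\sqrt2>\sqrt3$.

Finally, a common entry of the two tuples would be adjacent to the other entries of the second tuple, which we have just ruled out.
\end{proof}

\subsection{Simulating constraints by matchings}

From now on, every vertex belongs to one of $r$ parts. A \emph{piece} is a non-empty set with at most one vertex in each part.

A \emph{constraint system} $\Psi$ consists of Boolean variables, constraints involving at most three variables each, and vertices called \emph{ports}, each attached to one variable. Its size $|\Psi|$ is the total number of variables, constraints and ports. The next lemma is a local form of the standard reduction from satisfiability to three-dimensional matching (see \cite{gj}).

\begin{lemma}\label{lemma-gadget}
For every constraint system $\Psi$ there are pairwise disjoint sets $W_z$ of new vertices, one for each variable and each constraint $z$, of total size $O(|\Psi|)$. There is also a family of \emph{gadget pieces}, consisting of new vertices and ports, with the following properties.
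\begin{itemize}
\item[(a)] For every satisfying assignment, there are pairwise disjoint gadget pieces that cover exactly the new vertices and the ports of the variables with value $0$.
\item[(b)] Let $\mathcal{M}$ be any family of pairwise disjoint gadget pieces, and call $z$ \emph{sound} if $\mathcal{M}$ covers $W_z$. Then the sound variables can be given values such that every sound constraint on sound variables is satisfied, and such that a port of a sound variable is covered by $\mathcal{M}$ if and only if the variable has value $0$.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{switch} for a vertex set $O=\{u_1,\dots,u_\ell\}$ consists of new vertices $w_0,\dots,w_{2\ell+1}$ and two families of sets:
\begin{align*}
\text{off:}&\quad\{w_{2i},w_{2i+1}\}\ \text{ for }0\le i\le\ell,\\
\text{on:}&\quad\{w_0\},\quad\{w_{2i-1},u_i,w_{2i}\}\ \text{ for }1\le i\le \ell,\quad\{w_{2\ell+1}\}.
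\end{align*}
Since $r\ge 3$, we can choose the parts of $w_0,w_1,\dots$ one after another so that all these sets are pieces. Each $w_i$ lies in exactly one set of each family, and the sets are linked in a path. So a disjoint subfamily covering all $w_i$ is either the whole off-family, which avoids $O$, or the whole on-family, which covers $O$.

Introduce a vertex $\tau_z$ for each variable and each constraint $z$. Whenever a variable $x$ occurs in a constraint $c$, introduce two vertices $(x,c,0)$ and $(x,c,1)$. Put all of these into the first part. We now add the following switches.
\begin{itemize}
\item For each variable $x$ and each $\beta\in\{0,1\}$, add a switch for the set consisting of $\tau_x$, all vertices $(x,c,1-\beta)$ and, if $\beta=0$, the ports of $x$.
\item For each constraint $c$ and each assignment $\phi$ of its variables that satisfies it, add a switch for the set consisting of $\tau_c$ and the vertices $(x,c,\phi(x))$.
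\end{itemize}
Let $W_z$ consist of $\tau_z$ and the vertices $w_i$ of the switches of $z$. If $z$ is a constraint, also include the vertices $(x,z,\beta)$. The gadget pieces are the sets in all the switches.

For (a), turn on the switches that agree with the given assignment, and turn off all others. For (b), note that if $z$ is sound, then exactly one of its switches is on and the others are off, since $\tau_z$ is covered exactly once. This defines a value $\beta$ for each sound variable $x$, with the stated behavior at the ports. It also defines a satisfying assignment $\phi$ for each sound constraint $c$. If $x$ occurs in $c$, then $(x,c,1-\beta)$ is covered by a switch of $x$, so $\phi(x)=\beta$.
\end{proof}

To make the constraint systems fault-tolerant, we impose equality constraints along expanders, following Papadimitriou and Yannakakis \cite{py}. There is an absolute constant $\kappa>0$ such that every finite set $Z$ carries a graph of absolutely bounded degree, in which at least $\kappa|S|$ edges leave each set $S$ with $|S|\le|Z|/2$ (see \cite{hlw}). We call such a graph an \emph{expander} on $Z$.

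\begin{lemma}\label{lemma-expander}
Suppose that the vertices of an expander are labeled, and that at most $b$ edges join different labels. Then all but $O(b)$ vertices have the same label.
\end{lemma}

\begin{proof}
If some label occurs on more than half of the vertices, then there are at most $b/\kappa$ other vertices. Otherwise, summing over the labels gives $\kappa|Z|\le 2b$.
\end{proof}

Finally, we explain how to pass from partitions to matchings of size exactly $s$. Given a vertex set $U$ with at most $s$ vertices in each part, add \emph{dummy vertices} until each part has size $s$. Consider a partition of $U$ into pieces and $r$-sets. Suppose that every part has at least as many dummy vertices as there are members of size less than $r$. Then we can complete these members with dummy vertices from the missing parts, and group the remaining dummy vertices into $r$-sets. We call the resulting perfect matching a \emph{padding} of the partition. If all members of the partition are pieces, then equally many dummy vertices remain in each part, so the padding can be chosen $r$-partite.

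A matching of size $t$ on these $rs$ vertices leaves exactly $r(s-t)$ vertices uncovered. When analyzing such a matching in a union of paddings, we delete the dummy vertices from its edges. It then becomes a family of disjoint members of the original partitions.

\subsection{Proof of the lower bound in Theorem \ref{thm-fixed-r}}

Let $0<\eta\le 1$ and let $g\ge 1$ be an integer. Consider $r$ independent trials with outcomes \emph{anchor}, \emph{marked} and \emph{plain}, whose probabilities are $\eta/r$, $\eta(1-1/r)$ and $1-\eta$. Let $c(r,\eta,g)$ be the probability that no outcome is an anchor and that the number of marked outcomes lies in $[g,2g)$.

\begin{theorem}\label{thm-construction}
Fix $r$, $\eta$, $g$ and $0<\eps<1$. Let $d=\lfloor t^{1-\eps}\rfloor$ and $s=t+d$. Then, as $t\to\infty$,
\[F(r,t,s)\ge(c(r,\eta,g)-o(1))\binom{tr}{r}\qquad\text{and}\qquad f(r,t,s)\ge(c(r,\eta,g)-o(1))\,t^r.\]
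\end{theorem}

By monotonicity in $s$, this implies the lower bounds in Theorem \ref{thm-fixed-r}. Indeed, $c(r,1,r)=(1-1/r)^r$. For large $r$, take $\eta=27\ln r/(r-1)$. The expected number of marked outcomes is then $\mu=27\ln r$, and we take $g=\lceil 2\mu/3\rceil$. By the Chernoff bound, the number of marked outcomes is within less than $\mu/3$ of $\mu$ with probability at least $1-2/r$. Hence $c(r,\eta,g)\ge 1-\eta-2/r=1-O(\log r/r)$.

\begin{proof}[Proof of Theorem \ref{thm-construction}]
We treat the general and the $r$-partite case together. Implicit constants may depend on $r$, $\eta$, $g$ and $\eps$.

\medskip\noindent\textit{Parameters.}
Fix an integer $j$ with $2r/(j+2r)\le\eps/4$. Apply Lemma \ref{lemma-rs} with $\delta=\eps/4$, taking $m$ maximal such that $n\le\frac12t^{1/(j+2r)}$. Let $a$ be the largest integer with $n^ja^2\le t-t/\log t$. Then
\begin{equation}\label{eq-parameters}
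n^ja^2=(1-o(1))t,\qquad a\ge n^r\ge|\Sigma|,\qquad a^2=O(t^{\eps/4}),\qquad n^j=\Omega(t^{1-\eps/4}).
\end{equation}

We call the elements of $Y^j$ \emph{blocks}. Two blocks are adjacent if they are adjacent in every coordinate. We identify $\sigma=(\sigma_1,\dots,\sigma_j)\in\Sigma^j$ with the set of all $r$-tuples of blocks whose $\ell$-th coordinates form a tuple in $\sigma_\ell$, for each $\ell\in[j]$. These sets are pairwise disjoint, and they again satisfy (a) and (b) of Lemma \ref{lemma-rs}. Each has at least $n^{j(1-\delta)}=\Omega(t^{1-\eps/2})$ elements, and together they have $(1-o(1))n^{jr}$ elements.

\medskip\noindent\textit{Main vertices and payload edges.}
A \emph{position} is a triple $(i,\alpha,\beta)\in[r]\times[a]\times[a]$. It is \emph{plain} if $\alpha>\eta a$. Otherwise, it is an \emph{anchor} if $i\equiv\alpha\pmod r$, and \emph{marked} if not. For each block $y$ and each position, we take a \emph{main vertex} $(y,i,\alpha,\beta)$. It lies in part $i$ and inherits the type of its position. The sets $\{(y,i,\alpha,\beta):i\in[r]\}$ are called \emph{default edges}. Note that every default edge containing a marked vertex also contains an anchor.

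A \emph{pattern} is a set of $r$ positions, none of which is an anchor, such that the number of marked positions lies in $[g,2g)$. In the $r$-partite case, we also require the positions to have distinct first coordinates. Write $c=c(r,\eta,g)$. The number of patterns is $(c+o(1))\binom{ra^2}{r}$ in the general case and $(c+o(1))a^{2r}$ in the $r$-partite case.

A \emph{state} is a pair $\theta=(\sigma,P)$, where $\sigma\in\Sigma^j$ and $P=\{p_1<\dots<p_r\}$ is a pattern listed in lexicographic order. Define
\[E_\theta=\big\{\{(y_1,p_1),\dots,(y_r,p_r)\}:(y_1,\dots,y_r)\in\sigma\big\},\]
and let $V_\theta$ be the union of these edges. We call the members of the families $E_\theta$ \emph{payload edges}. Properties (a) and (b) of Lemma \ref{lemma-rs} have two consequences.
\begin{itemize}
\item[(P1)] $E_\theta$ is a matching, and $V_\theta$ has at most one vertex in each block.
\item[(P2)] Every payload edge, of any state, meets at most one edge of $E_\theta$.
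\end{itemize}
Indeed, two vertices of a payload edge lie in adjacent blocks, whereas vertices of different edges of $E_\theta$ do not.

A payload edge determines its pattern and its tuple of blocks. So the families $E_\theta$ are pairwise disjoint, and by (\ref{eq-parameters}) we have
\begin{equation}\label{eq-total}
\sum_\theta|E_\theta|=(c+o(1))\binom{tr}{r},\qquad\text{respectively}\qquad\sum_\theta|E_\theta|=(c+o(1))\,t^r.
\end{equation}

\medskip\noindent\textit{The selector.}
For each block $y$, each $i\in[r]$ and all $\alpha,\beta\in[a]$, take a port $u(y,i,\alpha)$ in part $i+1$ and a port $v(y,i,\beta)$ in part $i+2$, with parts numbered modulo $r$. The \emph{catching piece} of a main vertex $(y,i,\alpha,\beta)$ is
\[\{(y,i,\alpha,\beta),\ u(y,i,\alpha),\ v(y,i,\beta)\}.\]
We say that a main vertex is \emph{caught} in state $\theta$ if it does not lie in $V_\theta$, but its default edge meets $V_\theta$. By (P1), each block has at most one caught vertex in each part. A port is \emph{open} in state $\theta$ if it belongs to the catching piece of a caught vertex.

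Encode a state by $O(\log t)$ bits, writing down $\sigma_1,\dots,\sigma_j$ and $p_1,\dots,p_r$ in binary. We claim that for each block $y$ there is a Boolean circuit, with $O(a\log t)$ gates of fan-in at most two, that checks whether its input encodes a state and outputs for each port of $y$ whether it is open.

To see this, recall that any function of $\log_2a+O(1)$ bits can be computed with $O(a\log a)$ gates. As $|\Sigma|\le a$, within this budget we can check that $\sigma_\ell$ is a class, and whether the $\ell$-th coordinate of $y$ is the $i$-th entry of a tuple in $\sigma_\ell$. We have $(y,p_i)\in V_\theta$ if and only if the latter holds for all $\ell\in[j]$. The type of a position depends only on its first two coordinates, so we can also check that $P$ is a correctly ordered pattern. Each of the $2ra$ outputs then takes $O(\log t)$ further gates.

Now form a constraint system $\Psi$ as follows. Each block has its own variables for the inputs and gates of its circuit. We add constraints saying that the gates are evaluated correctly and that the input encodes a state. Each port is attached to its output variable, with value $1$ meaning open. Finally, we take an expander $\Gamma$ on the set of blocks. For every edge of $\Gamma$, we require the inputs of its two blocks to agree bit by bit, and we assign these constraints to one of the two blocks. Then
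\[|\Psi|=O(n^ja\log t)=o(t/\log t).\]
Add the new vertices and gadget pieces given by Lemma \ref{lemma-gadget}.

Each state $\theta$ gives a satisfying assignment of $\Psi$. Hence it gives a partition of all vertices into the following sets:
\begin{itemize}
\item gadget pieces covering the new vertices and the ports that are not open;
\item the catching pieces of the caught vertices;
\item the edges of $E_\theta$;
\item the default edges disjoint from $V_\theta$.
\end{itemize}
Only $o(t/\log t)$ of these sets have size less than $r$, and each part has room for at least $(1-o(1))t/\log t$ dummy vertices. So the partition has a padding $M_\theta$ of size $s$, which is $r$-partite in the $r$-partite case.

\begin{claim}\label{claim-forced}
There is an integer $b=O(da^2)$ such that every matching $M\su\bigcup_\theta M_\theta$ of size $t$ contains all but at most $b$ edges of $E_\theta$ for some state $\theta$.
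\end{claim}

\begin{proof}
Call a block \emph{sound} if $M$ covers all of its main vertices, all of its ports, and the sets $W_z$ of all its variables and constraints. At most $rd$ blocks are not sound. New vertices can be covered only by gadget pieces. So Lemma \ref{lemma-gadget}(b) assigns a state to each sound block, and sound blocks joined in $\Gamma$ have the same state. Give the other blocks distinct new labels, and apply Lemma \ref{lemma-expander}. Since $d=o(n^j)$, there is a state $\theta$ such that all but $O(d)$ blocks are sound and have state $\theta$. Call these blocks \emph{regular}.

In a regular block, the gadget pieces of $M$ cover exactly the ports that are not open in state $\theta$. The open ports must therefore be covered by catching pieces. For each $i\in[r]$, either no port with index $i$ is open, or exactly two are, and these belong to the catching piece of a caught vertex. So the catching pieces of $M$ in this block are precisely those of the caught vertices. We deduce two facts about regular blocks.
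\begin{itemize}
\item[(1)] Every vertex of $V_\theta$ is covered by a payload edge of $M$. Indeed, it is not caught, and its default edge is unavailable because the other vertices of that edge are caught.
\item[(2)] Every marked vertex outside $V_\theta$ is covered by a catching piece or a default edge of $M$. Indeed, if it is not caught, then its default edge is disjoint from $V_\theta$. The anchor of that edge is then not caught either, and it lies in no payload edge. So the default edge belongs to $M$.
\end{itemize}

Call a payload edge of $M$ \emph{stray} if it meets a block that is not regular. These blocks have $O(da^2)$ main vertices in total, so there are $O(da^2)$ stray edges. Hence all but $O(da^2)$ edges $e\in E_\theta$ lie in regular blocks and meet no stray edge. We show that every such $e$ belongs to $M$.

By (1), the vertices of $e$ are covered by non-stray payload edges of $M$. Let $e'$ be one of them. It has at least $g$ marked vertices. By (2) they all lie in $V_\theta$, and by (P2) they all lie in $e$. Since $e$ has fewer than $2g$ marked vertices, there is only one such edge $e'$. Thus $e=e'\in M$.
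\end{proof}

By (\ref{eq-parameters}), we have $b=O(t^{1-3\eps/4})$, whereas $|E_\theta|=\Omega(t^{1-\eps/2})$ for all $\theta$. Take $|E_\theta|-b-1$ copies of $M_\theta$ for each state $\theta$. By (\ref{eq-total}), this gives the required number of matchings.

The edges of $E_\theta$ occur only in the copies of $M_\theta$. By Claim \ref{claim-forced}, every matching of size $t$ contains at least $|E_\theta|-b$ such edges for some $\theta$. So it cannot be rainbow.
\end{proof}

\subsection{Proof of Theorem \ref{thm-linear}(ii)}

With linear slack, the selector has to tolerate a constant fraction of errors. We achieve this with the long code of Bellare, Goldreich and Sudan \cite{bgs} and the following theorem of Kalai \cite{kalai}, which rests on \cite{fkn} (see also \cite[Section 2.5]{odonnell}).

Call a triple $(A_1,A_2,A_3)$ of subsets of $[K]$ \emph{admissible} if every element of $[K]$ lies in exactly one or exactly two of the three sets.

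\begin{theorem}[Kalai]\label{thm-kalai}
Let $\chi:2^{[K]}\to\{0,1\}$, and suppose that $\chi(A_1)=\chi(A_2)=\chi(A_3)$ for at most a $\delta$-fraction of the admissible triples. Then for some $i\in[K]$, the function $\chi$ agrees with one of $\mathbf{1}[i\in A]$ and $\mathbf{1}[i\notin A]$ on all but an $O(\delta)$-fraction of the sets $A$. The implicit constant is absolute.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-linear}(ii)]
Implicit constants in this proof depend only on $r$. For an integer $K$, let $D=3^{K+1}$ and $k=2^{K-1}D$. Take $2k$ variables $x(A,h)$, where $A\su[K]$ and $h\in[D]$. Attach to each of them a port $u(A,h)$ in the first part and a port $v(A,h)$ in the second part.

Each set $A$ occurs $3^K$ times in each of the three places of an admissible triple. So we can assign to every admissible triple $(A_1,A_2,A_3)$ three variables $x(A_1,h_1)$, $x(A_2,h_2)$, $x(A_3,h_3)$, using every variable exactly once. We require that these three variables are not all equal. Moreover, for each $A$ we impose equality constraints along an expander on the $D$ variables $x(A,h)$. The resulting system has size $O(k)$, and each variable occurs in $O(1)$ constraints.

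Apply Lemma \ref{lemma-gadget}. The total number of ports and new vertices is at most $C_0k$ for some constant $C_0$. Choose $K$ maximal such that $2C_0k\le t$. Then $k=\Theta(t)$ and $K=\Theta(\log t)$. Let $s=\lceil(1+\eps)t\rceil$, where $\eps>0$ is a small constant and $t$ is large.

For $i\in[K]$, let $E_i$ consist of the $k$ pairs $\{u(A,h),v(B,h)\}$ with $A\cap B=\{i\}$ and $A\cup B=[K]$. The assignment $x(A,h)=\mathbf{1}[i\in A]$ satisfies all constraints, and $E_i$ partitions the ports of the variables with value $1$. Together with Lemma \ref{lemma-gadget}(a), this gives a partition of all vertices into pieces. Let $M_i$ be an $r$-partite padding of it of size $s$. We take $\lfloor k/2\rfloor$ copies of each $M_i$, which gives $\Omega(t\log t)$ matchings.

Let $M\su\bigcup_iM_i$ be a matching of size $t$. It misses $O(\eps k)$ vertices. Assign values to the sound variables by Lemma \ref{lemma-gadget}(b), and to the other variables arbitrarily. Then $O(\eps k)$ constraints are violated. Applying Lemma \ref{lemma-expander} for each $A$, we find a function $\chi$ such that $x(A,h)=\chi(A)$ for all but $O(\eps k)$ variables. So $\chi$ satisfies the hypothesis of Theorem \ref{thm-kalai} with $\delta=O(\eps)$. Let $\chi^*$ be the function $\mathbf{1}[i\in A]$ or $\mathbf{1}[i\notin A]$ given by that theorem.

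Call a port of $x(A,h)$ \emph{regular} if it is covered by $M$, and its variable is sound and has value $\chi^*(A)$. All but $O(\eps k)$ ports are regular. A regular port is covered by a pair from $E_1\cup\dots\cup E_K$ if and only if $\chi^*(A)=1$. Exactly $2k$ ports have $\chi^*(A)=1$, so $M$ contains $k-O(\eps k)$ pairs $\{u(A,h),v(B,h)\}$ with both ports regular.

For each such pair we have $\chi^*(A)=\chi^*(B)=1$. As $A\cup B=[K]$, this rules out $\chi^*(A)=\mathbf{1}[i\notin A]$. Hence $i\in A\cap B$, and the pair lies in $E_i$. For small $\eps$, the matching $M$ thus has more than $k/2$ edges that occur only in the copies of $M_i$. So $M$ is not rainbow.
\end{proof}

\section{Fixed matching sizes}\label{sect-fixed-t}

In this section we prove the lower bounds in Theorem \ref{thm-fixed-t}. Fix $s\ge t\ge 2$, and allow implicit constants to depend on $s$ and $t$. Let $\lambda=t^t/(t-1)^{t-1}$ in the general case, and $\lambda=t$ in the $r$-partite case.

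Call a collection of matchings $M_1,\dots,M_N$ \emph{$t$-separated} if any pairwise disjoint edges $e_1\in M_{j_1},\dots,e_t\in M_{j_t}$ satisfy $j_1=\dots=j_t$. Such a collection has no rainbow matching of size $t$. Our starting point is the following result.

\begin{theorem}[{\cite[Theorems 4.2 and 4.3]{psz}}]\label{thm-psz}
For every $b\ge 2$, there is a $t$-separated collection of at least $\lambda^{b-O(\sqrt b)}$ perfect matchings in a $b$-uniform hypergraph on $tb$ vertices. In the partite case, this hypergraph is $b$-partite.
\end{theorem}

We extend it to larger matchings, which gives the desired lower bounds.

\begin{theorem}\label{thm-separated}
For large $r$, there is a $t$-separated collection of at least $\lambda^{r-O(r^{3/4})}$ perfect matchings in an $r$-uniform hypergraph on $sr$ vertices. In the partite case, this hypergraph is $r$-partite.
\end{theorem}

Let $b=\lfloor\sqrt r\rfloor-1$. Consider the complete $b$-uniform hypergraph on $sb$ vertices or, in the partite case, the complete $b$-partite hypergraph with parts of size $s$. Let $\Omega$ be the set of its ordered perfect matchings $\omega=(\omega(1),\dots,\omega(s))$. Note that $|\Omega|\le s^{sb}$.

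Let $I\su[s]$ have size $t$. Call a set $A\su\Omega$ \emph{$I$-rigid} if the following holds: whenever $\omega_i\in A$ for $i\in I$ and the edges $\omega_i(i)$ are pairwise disjoint, all the $\omega_i$ are equal.

\begin{lemma}\label{lemma-labels}
There is an integer $q\le|\Omega|\lambda^{-b+O(\sqrt b)}$ such that for every $t$-element set $I\su[s]$ there is a map $\ell_I:\Omega\to\mathbb{Z}_q$ whose fibers are all $I$-rigid.
\end{lemma}

\begin{proof}
Take the $n_0\ge\lambda^{b-O(\sqrt b)}$ matchings from Theorem \ref{thm-psz}, and index the edges of each of them by $I$ in any order. Extend all of them by the same $s-t$ edges on the remaining vertices. This gives an $I$-rigid set $A\su\Omega$ of size $n_0$.

The automorphism group of the complete hypergraph acts transitively on $\Omega$ and preserves $I$-rigidity. Take $q=\lceil(1+\ln|\Omega|)|\Omega|/n_0\rceil$ independent random images of $A$. The expected number of elements of $\Omega$ that they miss is at most $|\Omega|e^{-qn_0/|\Omega|}<1$. So some $q$ images cover $\Omega$. Let $\ell_I(\omega)$ be the index of an image containing $\omega$. Subsets of $I$-rigid sets are $I$-rigid, so this map is as required.
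\end{proof}

Each map $\ell_I$ deals with only one set $I$. Fixing the values of all these maps would cost a factor $q^{\binom st}$, which is far too much. Instead, we take many copies of $\Omega$ and pay a factor $q$ only about once per copy.

\begin{proof}[Proof of Theorem \ref{thm-separated}]
Let $L=\lfloor r^{1/4}\rfloor$, so that $r-O(r^{3/4})\le L^2b<r$. Let $Q=[L]^2$. Enumerate the $t$-element subsets of $[s]$ as $I_1,\dots,I_m$, and let $p_h=(h,h^2)$ for $h\in[m]$. For an array $\boldsymbol\omega=(\omega_c)_{c\in Q}\in\Omega^Q$ and a point $z\in\mathbb{Z}^2$, define the check sum
\[S_z(\boldsymbol\omega)=\sum_{h\,:\,z+p_h\in Q}\ell_{I_h}(\omega_{z+p_h})\in\mathbb{Z}_q.\]
This sum is non-empty for at most $(L+m^2)^2=L^2+O(L)$ points $z$. By the pigeonhole principle, there is a set $\mathcal{C}\su\Omega^Q$ on which every $S_z$ is constant, and which satisfies
\[|\mathcal{C}|\ge\frac{|\Omega|^{L^2}}{q^{L^2+O(L)}}\ge\lambda^{L^2b-O(L^2\sqrt b)-O(Lb)}=\lambda^{r-O(r^{3/4})}.\]

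For each $c\in Q$, take a disjoint copy of the $sb$ vertices underlying $\Omega$. Add $r-L^2b\ge 1$ extra parts, each with $s$ vertices numbered $1,\dots,s$. Every array $\boldsymbol\omega\in\mathcal{C}$ defines a perfect matching of size $s$ on these $sr$ vertices. Its $i$-th edge consists of $\omega_c(i)$ in the copy belonging to $c$, for all $c\in Q$, together with vertex $i$ of each extra part. In the partite case, all these edges lie in a common $r$-partite hypergraph.

Consider $t$ pairwise disjoint edges from these matchings. Because of the extra parts, their indices are distinct, so they form one of the sets $I=I_h$. For $i\in I$, let $\boldsymbol\omega^i\in\mathcal{C}$ be the array from which the edge with index $i$ is taken. We must show that these arrays are all equal.

Suppose they are not. The linear function $\psi(x,y)=2hx-y$ satisfies $\psi(p_{h'})=h^2-(h-h')^2$. So among $p_1,\dots,p_m$, it is maximized only at $p_h$. Among the points $c\in Q$ at which the entries $\omega^i_c$, $i\in I$, are not all equal, choose one with $\psi(c)$ minimal. Let $z=c-p_h$.

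For $h'\ne h$, we have $\psi(z+p_{h'})<\psi(c)$. So the arrays $\boldsymbol\omega^i$ agree at every point other than $c$ that contributes to $S_z$. Since $S_z$ is constant on $\mathcal{C}$, the value $\ell_I(\omega^i_c)$ is the same for all $i\in I$. Thus the entries $\omega_c^i$ lie in a common $I$-rigid set. The edges $\omega^i_c(i)$ are pairwise disjoint, so these entries are all equal. This contradicts the choice of $c$.
\end{proof}

\section{Concluding remarks}

We have determined the answer to Problem \ref{problem} up to a factor $1+O(\log r/r)$ for fixed $r\ge 3$, large $t$ and slack at most $t^{1-\eps}$. For fixed $s$ and $t$, we have determined it up to subexponential factors in $r$. All our constructions consist of perfect matchings, so the same bounds hold if the hypergraph is required to have exactly $rs$ vertices.

Several questions remain open. We do not determine the exact asymptotic constant for any fixed $r\ge 3$. For linear slack, Theorem \ref{thm-linear} leaves a wide gap between $t\log t$ and $o(t^r)$. To improve the lower bound by our method, one would need hypergraphs with more induced matchings of linear size, such as those of Fischer et al.\ \cite{flnrrs}, together with a selector of linear size for them. It would also be interesting to know whether the error term $O(r^{3/4})$ in Theorem \ref{thm-fixed-t} can be reduced to $O(\sqrt r)$, as is possible for $s=t$.

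Finally, the switches in Lemma \ref{lemma-gadget} require $r\ge 3$, and our results give nothing new for graphs. In particular, we do not resolve the conjecture that $2t$ matchings of size $t$ in any graph have a rainbow matching of size $t$ (see \cite{abkk}).

\end{document}
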